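\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{claim}{Claim}
\newtheorem{thm}{Theorem}
\newtheorem{rema}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\f{\mathbf{f}}
\def\dd{\,\mathrm{d}}

\title{A short proof of transience for continuous-time conservative random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhattacharya and Volkov~\cite{BV} that orthogonal and spherically symmetric conservative random walks in $\R^d$, $d\ge2$, are transient if they turn at rate $t^{-\alpha}$, $0<\alpha\le1$, or $(\ln t)^{-\beta}$, $\beta>2$. One elementary bound on the characteristic function at a fixed time handles both models and both rates. It also yields their result on the one-dimensional embedded walk, and it relaxes the condition $\beta>2$ to $\beta>1$.
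\end{abstract}

\noindent
{\bf AMS subject classification}: 60G50, 60G55, 60E10

\noindent
{\bf Keywords}: Conservative random walk, random flight, inhomogeneous Poisson process, characteristic function, transience

\section{Introduction}
A conservative random walk travels in a straight line and occasionally draws a new direction at random, with a frequency that depends on time. Engl\"ander and Volkov~\cite{EV} defined it on $\Z^d$ and found conditions under which it escapes to infinity. Bhattacharya and Volkov~\cite{BV} took up the same question for two continuous-time versions, which are the subject of this note.

Motions of this kind go back to the telegraph process of~\cite{Goldstein,Kac}. For random flights with a constant turning rate, see~\cite{OG}. Limit theorems for flights driven by an inhomogeneous Poisson process were obtained in~\cite{DK}, and the laws of planar motions with orthogonal directions and a variable rate were studied in~\cite{CO}. Fourier criteria for the recurrence of multidimensional persistent walks are given in~\cite{CLOR}.

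The proofs in~\cite{BV} follow the walk from one turn to the next. They therefore need large deviation bounds for the time of the $n$-th turn, and tail bounds for the length of the segment that follows. The two models are then treated separately, one with Kesten's form of the Kolmogorov--Rogozin inequality, the other with Fourier inversion and estimates on a Bessel function. None of these tools is needed here. We observe the walk at a fixed time, and cut its past into deterministic intervals with one turn each on average. An interval with exactly two turns contains a complete segment of the path, and different intervals produce such segments independently. These segments alone make the characteristic function small enough.

Several ingredients are borrowed. Summing return probabilities over deterministic times is the strategy of the strong transience theorem in~\cite[Section~5]{EV}. Conditioning on the turning times, so that the characteristic function becomes a product, is used for Model~B in~\cite{BV}; see also~\cite{EV} for the lattice walk. Passing from characteristic functions to small-ball probabilities is the classical method of Esseen and Hal\'asz~\cite{Esseen,Halasz}. For $\alpha=1$ we use the observation, made for Model~A in~\cite{BV}, that a segment can come near the origin only if its transversal coordinate is small.

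\medskip
We now define the models. Let $\lambda\ge0$ be a locally integrable function on $[0,\infty)$ such that, for all large $t$, either
\begin{align}\label{rate1}
\lambda(t)=t^{-\alpha},\qquad 0<\alpha\le1,
\end{align}
or
\begin{align}\label{rate2}
\lambda(t)=(\ln t)^{-\beta},\qquad \beta>0.
\end{align}
The {\em turning times} $\tau_1<\tau_2<\dots$ are the points of a Poisson point process (PPP) with rate $\lambda$, and $\tau_0=0$. Almost surely there are infinitely many of them, and $\tau_k\to\infty$. The {\em directions} $\f_0,\f_1,\dots$ are i.i.d.\ unit vectors in $\R^d$, independent of the PPP. The walk is given by $Z(0)=0$ and
$$
Z(t)=Z(\tau_k)+(t-\tau_k)\f_k,\qquad \tau_k\le t\le\tau_{k+1},
$$
and the embedded walk is $W_k=Z(\tau_k)$.

\medskip\noindent
{\bf Model A (orthogonal model).} The directions are uniform on $\{\pm\mathbf{e}_1,\dots,\pm\mathbf{e}_d\}$.

\medskip\noindent
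{\bf Model B (spherical model).} The directions are uniform on the unit sphere of $\R^d$.

\begin{defn}
The walk $Z$ is transient if $\Vert Z(t)\Vert\to\infty$ as $t\to\infty$. The embedded walk is transient if $\Vert W_k\Vert\to\infty$ as $k\to\infty$.
\end{defn}

The results are Theorems~\ref{th:emb} and~\ref{th:main} in Section~\ref{sec:analysis}. The first contains Theorem~1 of~\cite{BV}. The second contains Theorems~2, 3 and~4 of~\cite{BV}, together with the case $\alpha=1$, which is discussed there in a remark on Model~A.

\section{Preliminaries}
In this section $d\ge1$, and the model and the rate are any of those above. We write $\Vert\cdot\Vert$ for the Euclidean norm, and $\f$ for a copy of $\f_0$ independent of everything else. In both models $\f$ is symmetric, and its coordinates are uncorrelated with variance $1/d$. Thus
\begin{align}\label{eq:iso}
\E(u\cdot\f)^2=1/d\qquad\text{for every unit vector }u.
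\end{align}
For large $t$ the derivative of $1/\lambda$ is $\alpha t^{\alpha-1}$ or $\beta(\ln t)^{\beta-1}/t$, and so lies in $[0,1]$. Hence we can fix $t_0$ such that
\begin{align}\label{eq:reg}
\lambda(t)>0\quad\text{and}\quad-\lambda(t)\le(\ln\lambda)'(t)\le0\qquad\text{for }t\ge t_0.
\end{align}

We use two basic properties of the PPP; see~\cite{Kingman}. First, its restrictions to disjoint intervals are independent, and this remains true when each point $\tau_k$ is marked with its direction $\f_k$. Second, given their number, the points in an interval are distributed as an i.i.d.\ sample with density proportional to $\lambda$.

\begin{claim}\label{cl:sin}
There is $c_0>0$ such that for all real $a$
$$
\int_0^1\!\!\int_0^1\sin^2(a(x-y))\dd x\dd y\ge c_0\min(1,a^2).
$$
\end{claim}
\begin{proof}
We may take $a>0$. Since $\sin^2z=(1-\cos2z)/2$, the integral equals
$$
\frac12\left(1-\left|\int_0^1e^{2iax}\dd x\right|^2\right)=\frac12\left(1-\frac{\sin^2a}{a^2}\right).
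$$
Its ratio to $\min(1,a^2)$ is continuous and positive on $(0,\infty)$, with limits $1/6$ at zero and $1/2$ at infinity.
\end{proof}

The next lemma is the key estimate.

\begin{lemma}\label{lem:cf}
There is $c=c(d)>0$ with the following property. If $t_0\le s<t$ and $m=\lfloor\int_s^t\lambda(x)\dd x\rfloor$, then for all $\xi\in\R^d$
$$
\left|\E e^{i\xi\cdot Z(t)}\right|\le\exp\left\{-cm\min\left(1,\frac{\Vert\xi\Vert^2}{\lambda(s)^2}\right)\right\}.
$$
\end{lemma}
\begin{proof}
Fix $\xi\ne0$, and for real $x$ put $\psi(x)=\E e^{ix\,\xi\cdot\f}=\E\cos(x\,\xi\cdot\f)$. The turning times cut $[0,t]$ into finitely many pieces, of lengths $\Delta_0,\Delta_1,\dots$, and $Z(t)=\sum_k\Delta_k\f_k$. Conditioning on the PPP gives
$$
\E e^{i\xi\cdot Z(t)}=\E\prod_k\psi(\Delta_k).
$$

Choose disjoint deterministic intervals $I_1,\dots,I_m\subset(s,t]$ with $\int_{I_q}\lambda=1$ for each $q$. If $I_q$ contains exactly two turning times, let $D_q$ be the distance between them; otherwise let $D_q=0$. The variables $D_q$ are independent, and the non-zero ones are the lengths of distinct pieces. Since $|\psi|\le1=\psi(0)$,
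\begin{align}\label{eq:prod}
\left|\E e^{i\xi\cdot Z(t)}\right|\le\E\prod_{q=1}^m|\psi(D_q)|=\prod_{q=1}^m\E|\psi(D_q)|.
\end{align}

Consider one factor, and write $I_q=I=(a,a+\ell]$ and $D_q=D$. By~\eqref{eq:reg} and $\int_I\lambda=1$, we have $\lambda(a)/e\le\lambda\le\lambda(a)\le\lambda(s)$ on $I$. In particular $1\le\ell\lambda(a)$, so that
$$
\ell\ge\frac1{\lambda(s)}\qquad\text{and}\qquad\lambda\ge\frac1{e\ell}\ \text{ on }I.
$$
The interval $I$ contains exactly two turning times with probability $1/(2e)$. Hence, for every real $\theta$,
\begin{align*}
\E\sin^2(\theta D)&=\frac1{2e}\int_I\int_I\sin^2(\theta(x-y))\,\lambda(x)\lambda(y)\dd x\dd y\\
&\ge\frac1{2e^3}\int_0^1\!\!\int_0^1\sin^2(\theta\ell(x-y))\dd x\dd y
\ \ge\ \frac{c_0}{2e^3}\min(1,\ell^2\theta^2)
\end{align*}
by Claim~\ref{cl:sin}. We apply this conditionally on $\f$, with $\theta=\xi\cdot\f$. Let $u=\xi/\Vert\xi\Vert$. Using $|\cos z|\le1-\frac12\sin^2z$ in the first step and $(u\cdot\f)^2\le1$ in the last, we get
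\begin{align*}
1-\E|\psi(D)|\ge\frac12\,\E\sin^2(D\,\xi\cdot\f)
&\ge\frac{c_0}{4e^3}\,\E\min\left(1,\ell^2\Vert\xi\Vert^2(u\cdot\f)^2\right)\\
&\ge\frac{c_0}{4e^3}\min\left(1,\ell^2\Vert\xi\Vert^2\right)\E(u\cdot\f)^2.
\end{align*}
By~\eqref{eq:iso}, each factor in~\eqref{eq:prod} is therefore at most $1-c\min(1,\Vert\xi\Vert^2/\lambda(s)^2)$, where $c=c_0/(4e^3d)$. The inequality $1-x\le e^{-x}$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $r>0$. There are positive constants $C$, $\delta$ and $n_0$ such that for all $n\ge n_0$ and every orthogonal projection $\Pi$ of $\R^d$ of rank $j\ge1$,
$$
\P\left(\Vert\Pi Z(n)\Vert\le r\right)\le
\begin{cases}
C\left(\lambda(n)/n\right)^{j/2}&\text{for rate~\eqref{rate1} with $\alpha<1$, and for rate~\eqref{rate2}};\\
C n^{-\delta}&\text{for rate~\eqref{rate1} with $\alpha=1$}.
\end{cases}
$$
\end{lemma}
\begin{proof}
Let $\eta$ be a standard normal vector in the range of $\Pi$, independent of the walk. Then $\E e^{i\eta\cdot z}=e^{-\Vert\Pi z\Vert^2/2}$ for $z\in\R^d$. Applying Lemma~\ref{lem:cf} with $t=n$, conditionally on $\eta$, we obtain
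\begin{align}\label{eq:gauss}
\begin{split}
e^{-r^2/2}\,\P\left(\Vert\Pi Z(n)\Vert\le r\right)&\le\E e^{-\Vert\Pi Z(n)\Vert^2/2}=\E e^{i\eta\cdot Z(n)}\\
&\le e^{-cm}+\E e^{-cm\Vert\eta\Vert^2/\lambda(s)^2}\\
&=e^{-cm}+\left(1+\frac{2cm}{\lambda(s)^2}\right)^{-j/2}.
\end{split}
\end{align}
It remains to choose $s$.

In the first case take $s=n/2$. For large $n$ we have $m\ge n\lambda(n)/3$ and $\lambda(s)\le2\lambda(n)$, so the last term in~\eqref{eq:gauss} is at most $(6\lambda(n)/(cn))^{j/2}$. Moreover, $n\lambda(n)$ grows at least like a positive power of $n$, so eventually $e^{-cm}\le n^{-d}\le(\lambda(n)/n)^{j/2}$.

For $\alpha=1$ take $s=\sqrt n$. For large $n$ we have $m=\lfloor\frac12\ln n\rfloor\ge1$ and $\lambda(s)^2=1/n$, so~\eqref{eq:gauss} is at most $e^cn^{-c/2}+(2cn)^{-1/2}$.
\end{proof}

\section{Analysis of Models A and B}\label{sec:analysis}
We start in dimension one, where the two models coincide.

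\begin{thm}\label{th:emb}
For $d=1$ and rate~\eqref{rate1} with $1/3<\alpha\le1$, the embedded walk is almost surely transient.
\end{thm}
\begin{proof}
Fix a positive integer $\rho$. Let $A_n$ be the event that $|W_k|\le\rho$ for some $k$ with $\tau_k\in(n,n+1]$. The walk has unit speed, so $A_n$ requires both $|Z(n)|\le\rho+1$ and a turning time in $(n,n+1]$. These two events are independent, and for large $n$ the second has probability at most $\lambda(n)$. By Lemma~\ref{lem:ball} with $j=1$,
$$
\P(A_n)\le\lambda(n)\,\P\left(|Z(n)|\le\rho+1\right)\le
\begin{cases}
Cn^{-(1+3\alpha)/2},&\alpha<1;\\
Cn^{-1-\delta},&\alpha=1.
\end{cases}
$$
This is summable because $\alpha>1/3$. By the Borel--Cantelli lemma, a.s.\ $|W_k|>\rho$ for all large $k$. As $\rho$ is arbitrary, $|W_k|\to\infty$ a.s.
\end{proof}

\begin{thm}\label{th:main}
Let $d\ge2$, and let the rate be~\eqref{rate1} with $0<\alpha\le1$ or~\eqref{rate2} with $\beta>1$. In both Model~A and Model~B, the walk $Z$ is almost surely transient.
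\end{thm}
\begin{proof}
It suffices to show, for each positive integer $\rho$, that a.s.\ $\Vert Z(t)\Vert>\rho$ for all large $t$.

Suppose first that the rate is~\eqref{rate1} with $\alpha<1$, or~\eqref{rate2}. Lemma~\ref{lem:ball}, with any projection of rank $2$, gives for large $n$
$$
\P\left(\Vert Z(n)\Vert\le\rho+1\right)\le\frac{C\lambda(n)}n .
$$
The bound equals $Cn^{-1-\alpha}$ or $C/(n(\ln n)^\beta)$, so it is summable. By the Borel--Cantelli lemma, a.s.\ $\Vert Z(n)\Vert>\rho+1$ for all large integers $n$. Since $\Vert Z(t)-Z(\lfloor t\rfloor)\Vert\le1$, this case is complete.

Now let $\alpha=1$. As $d\ge2$, we can assign measurably to each unit vector $v$ a unit vector $v^\perp$ orthogonal to it. Call an index $k$ {\em bad} if $\Vert Z(t)\Vert\le\rho$ for some $t\in[\tau_k,\tau_{k+1}]$. The coordinate $\f_k^\perp\cdot Z(t)$ is constant on that interval. Hence, if $k$ is bad and $\tau_k\in(n,n+1]$, then
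$$
|\f_k^\perp\cdot Z(n)|\le|\f_k^\perp\cdot Z(\tau_k)|+1\le\rho+1.
$$
The turning times in $(n,n+1]$ and the directions drawn at those times are jointly independent of $Z(n)$. For large $n$, the expected number of these times is at most $1/n$. Conditioning on these times and directions, and using Lemma~\ref{lem:ball} with $j=1$, we get
$$
\E\,\#\{\text{bad }k:\ \tau_k\in(n,n+1]\}\le\frac1n\,\sup_{\Vert u\Vert=1}\P\left(|u\cdot Z(n)|\le\rho+1\right)\le\frac C{n^{1+\delta}}.
$$
This is summable, so a.s.\ only finitely many indices are bad. Therefore $\Vert Z(t)\Vert>\rho$ for all large $t$.
\end{proof}

\begin{rema}
The condition $\beta>2$ in~\cite{BV} comes from bounding the length of the $n$-th segment by $2(\ln n)^{1+\beta}$, which exceeds its typical length by a factor of order $\ln n$. Working at deterministic times avoids this loss. For $d\ge3$, Lemma~\ref{lem:ball} with $j=3$ gives transience for every $\beta>0$. We make no claim for $d=2$ and $\beta\le1$.
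\end{rema}

\end{document}
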